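\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\utg}{\mathcal{U}_{t}(\mathfrak{g})}
\newcommand{\otg}{\mathcal{O}_{t}(G)}
\newcommand{\otgazero}{\mathcal{O}^{A_{0}}_{t}(G)}
\newcommand{\otkazero}{\mathcal{O}^{A_{0}}_{t}(K)}
\newcommand{\rplus}{R^{A_{0}}_{+}}
\newcommand{\rminus}{R^{A_{0}}_{-}}
\newcommand{\tE}{\tilde{E}}
\newcommand{\tF}{\tilde{F}}
\newcommand{\wt}{\mathrm{wt}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmma}[thm]{Lemma}
\newtheorem{ppsn}[thm]{Proposition}
\newtheorem{crlre}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmrk}[thm]{Remark}
\newtheorem{xmpl}[thm]{Example}

\begin{document}

\title{A short proof of the triangular decomposition for the\\
crystal lattice of quantized function algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
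\maketitle

\begin{abstract}
We give a short proof that the lower crystal lattice $\otgazero$ of a quantized
function algebra is generated by the matrix elements attached to highest and lowest
weight vectors. This theorem is due to Das, Dey \& Pal in types $A_{n}$, $B_{n}$,
$C_{n}$, $D_{n}$, $E_{6}$, $E_{7}$ and to Dey in types $E_{8}$, $F_{4}$, $G_{2}$.
Our proof is a single induction, the same for every complex semisimple Lie algebra.
It uses no minuscule or quasi-minuscule modules, no PRV theorem and no path model.
We also give a direct derivation of the Matassa--Yuncken inclusion
$\otgazero\subseteq\otkazero$ from the theorem.
\end{abstract}

\noindent{\bf AMS Subject Classification No.:} 17B37, 20G42, 05E10.

\section{Introduction}

Let $G$ be a connected simply connected complex semisimple Lie group with Lie algebra
$\lieg$. Every regular function on $G$ is a sum of products of a matrix element
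attached to a highest weight vector and one attached to a lowest weight vector. This
classical fact is known as the triangular decomposition of the coordinate ring. It
remains true for the quantized function algebra $\otg$ over $\mathbb{Q}(t)$
(Proposition~9.2.2, \cite{Jos}), and Lusztig established an integral form of it
(Proposition~3.3, \cite{Lus}). Kashiwara's theory of crystal bases
(\cite{Kas91}, \cite{Kas93}) provides another lattice $\otgazero$ in $\otg$, over the
ring $A_{0}$ of rational functions regular at $t=0$. Interest in this lattice has been
renewed by the work of Matassa \& Yuncken (\cite{MatYun}) on compact quantum groups
at $q=0$.

Das, Dey \& Pal (Theorem~3.9, \cite{DDP}) proved that $\otgazero$ is generated as an
$A_{0}$-algebra by its highest weight part $\rplus$ and its lowest weight part
$\rminus$ when $\lieg$ is of type $A_{n}$, $B_{n}$, $C_{n}$, $D_{n}$, $E_{6}$ or
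$E_{7}$. Their argument has three ingredients. First, in these types every irreducible
module occurs in a tensor product of minuscule modules. Second, the theorem of
Parthasarathy, Ranga Rao and Varadarajan (\cite{PRV}) places a given irreducible module
with multiplicity one in a suitable tensor product. Third, Littelmann's path model
(\cite{Lit94}) locates the corresponding component of the product crystal. Together
the last two handle vectors of extremal weight, which is enough for minuscule modules.
Dey (\cite{Dey}) settled the types $E_{8}$, $F_{4}$ and $G_{2}$ by adding an analysis
of the zero weight space of the quasi-minuscule module. His proof relies on the same
result for extremal vectors. As far as we know, these two papers contain the only
proof of the theorem so far.

The purpose of this article is to prove the theorem for all $\lieg$ at once
(Theorem~\ref{th:main}) with none of these ingredients. We need only the three basic
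theorems on crystal bases, which the earlier proof also uses, and Nakayama's lemma.
The idea is to treat all irreducible modules simultaneously and to induct on the number
$N$ of Kashiwara operators needed to reach a crystal element from the highest weight
element. The first of these operators, say $\tF_{i}$, can be traded for a lowest
weight tensor factor, because
\begin{equation}\label{eq:idea}
\tF_{i}b_{\Lambda}\quad\text{and}\quad
b_{2\varpi_{i}-\alpha_{i}}\otimes c_{i}\otimes b_{\Lambda-\varpi_{i}}
\end{equation}
occupy the same position in isomorphic connected crystals. Here the $b$'s are highest
weight elements and $c_{i}$ is a lowest weight element of weight $-\varpi_{i}$. The
remaining $N-1$ operators cannot act on $c_{i}$. They are therefore shared between the
two outer factors, and the induction hypothesis applies to both.

Several parts of the argument have precedents. Moving matrix elements along lattice
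preserving morphisms is the method of \cite{DDP}. Following the lowering operators
through the factors of a product crystal, and lifting the result by Nakayama's lemma,
is done in \cite{Dey} for the quasi-minuscule module. For $\Lambda=\varpi_{i}$, the
correspondence (\ref{eq:idea}) is a special case of Lemma~3.5, \cite{DDP}, one that can
be checked by hand. Identifying elements with the same position in isomorphic
components is the plactic equivalence of \cite{Lit96}, and (\ref{eq:idea}) resembles the
lowering rule in the monomial crystals of Nakajima and Kashiwara (\cite{Nak},
\cite{Kas03}). No result of these papers is used in our proofs. Our contribution is
the formula (\ref{eq:idea}) for general $\Lambda$ and the observation that it suffices
for the whole theorem.

Section~2 fixes the notation, which is mostly that of \cite{DDP}, and states the facts
on crystal bases that we quote. Subsection~3.1 describes the lattices, and
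Subsection~3.2 contains the proof of the decomposition. In Subsection~3.3 we deduce the
inclusion $\otgazero\subseteq\otkazero$, which was conjectured in \cite{MatYun} and
first obtained in \cite{DDP} and \cite{Dey}.

\section{Setup}

\subsection{Preliminaries}
Throughout, $\lieg$ is a complex semisimple Lie algebra with simple roots $\alpha_{i}$,
simple coroots $\alpha_{i}^{\vee}$ and fundamental weights $\varpi_{i}$,
$1\leq i\leq n$. We write $P_{+}$ for the set of dominant integral weights and
$\omega_{0}$ for the longest element of the Weyl group. The ring
\[
A_{0}=\{f(t)/g(t): f,g\in\mathbb{Q}[t],\ g(0)\neq 0\}
\]
is local, with maximal ideal $tA_{0}$.

Let $\utg$ be the quantized universal enveloping algebra over $\mathbb{Q}(t)$, with the
usual generators $E_{i}$, $F_{i}$, $K_{i}^{\pm1}$, antipode $S$ and coproduct
\[
\Delta(E_{i})=E_{i}\otimes K_{i}^{-1}+1\otimes E_{i},\quad
\Delta(F_{i})=F_{i}\otimes 1+K_{i}\otimes F_{i},\quad
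\Delta(K_{i})=K_{i}\otimes K_{i}.
\]
A \emph{module} will always be a finite dimensional $\utg$-module of type~1. For
$\Lambda\in P_{+}$, the irreducible module $V(\Lambda)$ has highest weight $\Lambda$ and
lowest weight $\omega_{0}\Lambda$, each of multiplicity one.

\subsection{Crystal bases}
We use lower crystal bases $(L,B)$ in the sense of \cite{Kas91}. Thus $L$ is an
$A_{0}$-lattice in a module $V$, graded by weights, and $B$ is a $\mathbb{Q}$-basis of
$L/tL$ consisting of weight vectors. The Kashiwara operators $\tE_{i}$, $\tF_{i}$
preserve $L$ and map $B$ into $B\cup\{0\}$. For $b,b'\in B$, one has $\tF_{i}b=b'$ if
and only if $\tE_{i}b'=b$, and then $\wt(b')=\wt(b)-\alpha_{i}$. The integers
\[
\varepsilon_{i}(b)=\max\{k:\tE_{i}^{k}b\neq0\},\qquad
\varphi_{i}(b)=\max\{k:\tF_{i}^{k}b\neq0\}
\]
satisfy
\begin{equation}\label{eq:string}
\varphi_{i}(b)-\varepsilon_{i}(b)=\langle\alpha_{i}^{\vee},\wt(b)\rangle.
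\end{equation}
If $V$, $V'$ have crystal bases $(L,B)$, $(L',B')$, we call a module morphism
$T:V\to V'$ \emph{lattice preserving} if $T(L)\subseteq L'$. The induced map
$\bar{T}:L/tL\to L'/tL'$ then commutes with the Kashiwara operators.

We quote the following results of Kashiwara (Theorems~1--3, \cite{Kas91}; see also
Chapters~4 and~5, \cite{HonKan}).

\begin{itemize}
\item[(K1)] \emph{Existence.} Each $V(\Lambda)$ has a crystal basis
$(L(\Lambda),B(\Lambda))$, where $B(\Lambda)$ consists of the nonzero elements
$\tF_{i_{N}}\cdots\tF_{i_{1}}b_{\Lambda}$, $N\geq0$, and $b_{\Lambda}$ is the class of a
highest weight vector.

\item[(K2)] \emph{Tensor product rule.} If $(L,B)$ and $(L',B')$ are crystal bases of
$V$ and $V'$, then $(L\otimes_{A_{0}}L',B\otimes B')$ is a crystal basis of
$V\otimes V'$, and
\begin{align*}
\tE_{i}(b\otimes b')&=
 \begin{cases}\tE_{i}b\otimes b'&\text{if }\varphi_{i}(b)\geq\varepsilon_{i}(b'),\\
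 b\otimes\tE_{i}b'&\text{otherwise},\end{cases}\\
\tF_{i}(b\otimes b')&=
 \begin{cases}\tF_{i}b\otimes b'&\text{if }\varphi_{i}(b)>\varepsilon_{i}(b'),\\
 b\otimes\tF_{i}b'&\text{otherwise}.\end{cases}
\end{align*}

\item[(K3)] \emph{Uniqueness.} If $(L,B)$ is a crystal basis of $V$, there is a module
isomorphism $V\cong\bigoplus_{k}V(\Lambda_{k})$ that carries $L$ onto
$\bigoplus_{k}L(\Lambda_{k})$ and $B$ onto $\bigsqcup_{k}B(\Lambda_{k})$.
\end{itemize}

The number $N$ in (K1) is the height of $\Lambda-\wt(b)$, where $b$ is the element in
question. We call it the \emph{depth} of $b$. By (K1), $b_{\Lambda}$ is the only element
of $B(\Lambda)$ killed by all the $\tE_{j}$. So in (K3), an element $z\in B$ of weight
$\Lambda$ killed by all the $\tE_{j}$ goes to the highest weight element of a summand
$V(\Lambda)$. Projection onto that summand is a lattice preserving morphism
\begin{equation}\label{eq:proj}
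T:V\to V(\Lambda)\quad\text{with}\quad\bar{T}z=b_{\Lambda}.
\end{equation}

\section{The crystal lattice}

\subsection{Subspaces of the coordinate ring}
For a module $V$, a functional $f\in V^{*}$ and a vector $v\in V$, let $C_{f,v}$ be the
matrix element $a\mapsto\langle f,av\rangle$ on $\utg$. These span the algebra $\otg$,
whose product is dual to $\Delta$. The definitions give
\begin{equation}\label{eq:matrix}
C_{f,v}\,C_{f',v'}=C_{f\otimes f',\,v\otimes v'},\qquad
C_{f',Tv}=C_{f'\circ T,\,v}
\end{equation}
for $v'\in V'$, $f'\in(V')^{*}$ and any module morphism $T:V\to V'$.

For a lattice $L\subseteq V$, put $L^{\vee}=\{f\in V^{*}:f(L)\subseteq A_{0}\}$. Since
lattices are free of finite rank, $(L\otimes L')^{\vee}=L^{\vee}\otimes(L')^{\vee}$. The
lower crystal lattice of $\otg$ and its highest and lowest weight parts are
\begin{align*}
\otgazero&=A_{0}\text{-span of }\{C_{f,v}:\Lambda\in P_{+},\ f\in L(\Lambda)^{\vee},\
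   v\in L(\Lambda)\},\\
\rplus&=A_{0}\text{-span of }\{C_{f,v}:\Lambda\in P_{+},\ f\in L(\Lambda)^{\vee},\
   v\in L(\Lambda)_{\Lambda}\},\\
\rminus&=A_{0}\text{-span of }\{C_{f,v}:\Lambda\in P_{+},\ f\in L(\Lambda)^{\vee},\
   v\in L(\Lambda)_{\omega_{0}\Lambda}\}.
\end{align*}

\begin{rmrk}
These are the spaces denoted by the same symbols in \cite{DDP} and \cite{Dey}. There,
$v$ runs through the lower global basis $\{v_{k}\}$, an $A_{0}$-basis of $L(\Lambda)$
made of weight vectors, and $f$ runs through the functionals $(v_{k},\cdot)$ defined by
the polarization. As $(v_{k},v_{l})\in\delta_{k,l}+tA_{0}$ (Proposition~5.1.1,
\cite{Kas91}), these functionals form an $A_{0}$-basis of $L(\Lambda)^{\vee}$. The
choice of highest weight vector plays no role, since rescaling $L(\Lambda)$ rescales
$L(\Lambda)^{\vee}$ by the inverse factor.
\end{rmrk}

By (K3), $C_{f,v}\in\otgazero$ whenever $(L,B)$ is a crystal basis of a module,
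$f\in L^{\vee}$ and $v\in L$. With (K2) and (\ref{eq:matrix}), this gives the known fact
that $\otgazero$ is an $A_{0}$-algebra. Hence it contains the algebra
\[
\mathcal{R}:=\text{the $A_{0}$-subalgebra of $\otg$ generated by $\rplus$ and $\rminus$}.
\]

\subsection{Decomposition of the crystal lattice}
For a module with crystal basis $(L,B)$, consider the $A_{0}$-submodule
\[
M(L)=\{v\in L: C_{f,v}\in\mathcal{R}\text{ for all }f\in L^{\vee}\}.
\]
We have to show that $M(L(\Lambda))=L(\Lambda)$ for all $\Lambda$. Call an element of
$L/tL$ \emph{good} if it is the class of a vector in $M(L)$.

\begin{lmma}\label{lm:good}
\begin{enumerate}
\item The highest and the lowest weight element of each $B(\Lambda)$ are good.
\item If $b$ and $b'$ are good, then so is $b\otimes b'$.
\item If $b$ is good and $T$ is lattice preserving, then $\bar{T}b$ is good.
\end{enumerate}
\end{lmma}

\begin{proof}
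Part 1 holds because $\mathcal{R}$ contains $\rplus$ and $\rminus$. The first identity
in (\ref{eq:matrix}) gives $v\otimes v'\in M(L\otimes L')$ for $v\in M(L)$ and
$v'\in M(L')$, which proves part~2. If $T(L)\subseteq L'$, then $f'\circ T\in L^{\vee}$
for all $f'\in(L')^{\vee}$. So the second identity gives $T(M(L))\subseteq M(L')$, which
proves part~3.
\end{proof}

Let $c_{i}$ be the lowest weight element of $B(-\omega_{0}\varpi_{i})$. It has weight
$-\varpi_{i}$ and is killed by every $\tF_{j}$. The next result is the main step.

\begin{ppsn}\label{pr:key}
Let $\Lambda\in P_{+}$ and let $b\in B(\Lambda)$ have depth $N\geq1$. Then there are an
index $i$, weights $\Gamma,\Omega\in P_{+}$, elements $b'\in B(\Gamma)$ and
$b''\in B(\Omega)$ of depth less than $N$, and a lattice preserving morphism
\[
T:V(\Gamma)\otimes V(-\omega_{0}\varpi_{i})\otimes V(\Omega)\to V(\Lambda)
\]
such that $\bar{T}(b'\otimes c_{i}\otimes b'')=b$.
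\end{ppsn}

\begin{proof}
Write $b=\tF_{i_{N}}\cdots\tF_{i_{1}}b_{\Lambda}$ and put
\[
i=i_{1},\qquad\Gamma=2\varpi_{i}-\alpha_{i},\qquad\Omega=\Lambda-\varpi_{i}.
\]
The weight $\Gamma$ is dominant because the diagonal entries of the Cartan matrix are
$2$ and the others are nonpositive. The weight $\Omega$ is dominant because
$\langle\alpha_{i}^{\vee},\Lambda\rangle=\varphi_{i}(b_{\Lambda})\geq1$.

By (\ref{eq:string}), $\varepsilon_{i}(c_{i})=1$. So $c:=\tE_{i}c_{i}$ is nonzero, has
weight $\alpha_{i}-\varpi_{i}$, and satisfies $\varphi_{i}(c)=1$. For $j\neq i$ we have
$\varphi_{j}(c)=0$, since $-\varpi_{i}+\alpha_{i}-\alpha_{j}$ is not a weight of an
irreducible module with lowest weight $-\varpi_{i}$. Thus
$\varphi_{j}(c)=\langle\alpha_{j}^{\vee},\varpi_{i}\rangle$ for all $j$, and
(\ref{eq:string}) gives
\[
\varepsilon_{j}(c)=\langle\alpha_{j}^{\vee},\varpi_{i}-(\alpha_{i}-\varpi_{i})\rangle
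=\langle\alpha_{j}^{\vee},\Gamma\rangle=\varphi_{j}(b_{\Gamma})\qquad\text{for all }j.
\]
By (K2), it follows that $\tE_{j}(b_{\Gamma}\otimes c)=0$ for all $j$, and that
$\tF_{i}(b_{\Gamma}\otimes c)=b_{\Gamma}\otimes c_{i}\neq0$. Now put
$z=(b_{\Gamma}\otimes c)\otimes b_{\Omega}$. As $\varepsilon_{j}(b_{\Omega})=0$ for all
$j$ and $\varphi_{i}(b_{\Gamma}\otimes c)>0$, a second use of (K2) gives
\[
\tE_{j}z=0\ \text{ for all }j,\qquad
\tF_{i}z=b_{\Gamma}\otimes c_{i}\otimes b_{\Omega}.
\]
The weight of $z$ is $\Gamma+(\alpha_{i}-\varpi_{i})+\Omega=\Lambda$. Take $T$ as in
(\ref{eq:proj}). Then
\[
b=\bar{T}\bigl(\tF_{i_{N}}\cdots\tF_{i_{1}}z\bigr)
 =\bar{T}\bigl(\tF_{i_{N}}\cdots\tF_{i_{2}}
   (b_{\Gamma}\otimes c_{i}\otimes b_{\Omega})\bigr).
\]
Each of the $N-1$ operators in the last expression acts on one of the three tensor
factors. None acts on $c_{i}$, for that would give $b=0$. So the argument of $\bar{T}$
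has the form $b'\otimes c_{i}\otimes b''$, where the depths of $b'$ and $b''$ add up to
$N-1$.
\end{proof}

\begin{thm}\label{th:main}
Let $\lieg$ be a complex semisimple Lie algebra and $G$ the corresponding connected
simply connected group. Then $\rplus$ and $\rminus$ generate $\otgazero$ as an
$A_{0}$-algebra.
\end{thm}

\begin{proof}
We show by induction on $N$ that, for all $\Lambda\in P_{+}$, every $b\in B(\Lambda)$ of
depth $N$ is good. For $N=0$ this is part~1 of Lemma~\ref{lm:good}. For $N\geq1$, write
$b=\bar{T}(b'\otimes c_{i}\otimes b'')$ as in Proposition~\ref{pr:key}. The elements
$b'$ and $b''$ are good by the induction hypothesis, and $c_{i}$ is good by part~1.
Hence $b$ is good by parts~2 and~3.

As $B(\Lambda)$ spans $L(\Lambda)/tL(\Lambda)$, we get
$L(\Lambda)=M(L(\Lambda))+tL(\Lambda)$. The $A_{0}$-module $L(\Lambda)$ is finitely
generated, so Nakayama's lemma yields $M(L(\Lambda))=L(\Lambda)$. This holds for every
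$\Lambda$, and so $\otgazero\subseteq\mathcal{R}$. The reverse inclusion was noted in
Subsection~3.1.
\end{proof}

\begin{xmpl}
Elements of weight zero, which the method of \cite{DDP} does not reach, need no special
care. Take $\lieg$ of type $G_{2}$ with $\alpha_{1}$ short, so that
$2\varpi_{1}-\alpha_{1}=\varpi_{2}$ and $2\varpi_{2}-\alpha_{2}=3\varpi_{1}$. The element
of weight zero in the seven element crystal $B(\varpi_{1})$ is
$\tF_{1}\tF_{2}\tF_{1}b_{\varpi_{1}}$. Omitting the trivial factors $b_{0}$, three
applications of Proposition~\ref{pr:key} replace it in turn by
\[
(\tF_{1}\tF_{2}b_{\varpi_{2}})\otimes c_{1},\qquad
(\tF_{1}b_{3\varpi_{1}})\otimes c_{2}\otimes c_{1},\qquad
b_{\varpi_{2}}\otimes c_{1}\otimes b_{2\varpi_{1}}\otimes c_{2}\otimes c_{1}.
\]
Every factor of the last product is a highest or a lowest weight element.
\end{xmpl}

\subsection{The inclusion \texorpdfstring{$\otgazero\subseteq\otkazero$}{of Matassa and Yuncken}}
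For each $\Lambda\in P_{+}$, let $\{v^{\Lambda}_{k}\}$ be an $A_{0}$-basis of
$L(\Lambda)$ consisting of weight vectors, with $v^{\Lambda}_{1}$ of class $b_{\Lambda}$,
and let $\{f^{\Lambda}_{k}\}$ be the dual basis. The lattice $\otkazero$ attached to the
compact real form $K$ of $G$ (Definition~3.2, \cite{MatYun}) is the $A_{0}$-algebra
generated by $\rplus$ and the elements
\[
S\bigl(C_{f^{\Lambda}_{1},v^{\Lambda}_{k}}\bigr):\
a\mapsto\langle f^{\Lambda}_{1},S(a)v^{\Lambda}_{k}\rangle,
\qquad\Lambda\in P_{+},\ 1\leq k\leq\dim V(\Lambda).
\]
In \cite{DDP}, the next statement is deduced from the decomposition by computing the
crystal lattices of dual modules and the adjoints of matrix elements. It can also be
read off from one invariant vector.

\begin{crlre}
For every complex semisimple $\lieg$, one has $\otgazero\subseteq\otkazero$.
\end{crlre}

\begin{proof}
By Theorem~\ref{th:main}, it suffices to prove that $\rminus\subseteq\otkazero$. Fix
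$\Lambda$ and drop the superscripts. The module $V(\Lambda)^{*}$, with action
$\langle af,v\rangle=\langle f,S(a)v\rangle$, is isomorphic to $V(-\omega_{0}\Lambda)$
and has lowest weight vector $f_{1}$. Scale its crystal basis $(L',B')$ so that $f_{1}$
lies in $L'$ and its class is the lowest weight element $c\in B'$. As $\Lambda$ varies,
the elements $C_{\xi,f_{1}}$ with $\xi\in(L')^{\vee}$ span $\rminus$.

By (\ref{eq:string}),
$\varepsilon_{j}(c)=\langle\alpha_{j}^{\vee},\Lambda\rangle=\varphi_{j}(b_{\Lambda})$.
So $b_{\Lambda}\otimes c$ is killed by all the $\tE_{j}$, and it has weight zero. By
(K3), it is the class of an invariant vector $u\in L(\Lambda)\otimes L'$. By Schur's
lemma, the invariants of $V(\Lambda)\otimes V(\Lambda)^{*}$ form a line, so
$u=\kappa\sum_{k}v_{k}\otimes f_{k}$ for some $\kappa\in\mathbb{Q}(t)$. Comparing
components in $L(\Lambda)\otimes L'=\bigoplus_{k}v_{k}\otimes L'$, we find that
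$\kappa f_{k}\in L'$ for all $k$ and that $\kappa f_{1}-f_{1}\in tL'$. Hence
$\kappa\in1+tA_{0}$ is a unit, and every $f_{k}$ lies in $L'$.

Now take $\xi\in(L')^{\vee}$ and regard it as a vector $\sum_{k}\xi_{k}v_{k}$ of
$V(\Lambda)$. Then $\xi_{k}=\langle f_{k},\xi\rangle\in A_{0}$, and for $a\in\utg$,
\[
C_{\xi,f_{1}}(a)=\langle af_{1},\xi\rangle
=\sum_{k}\xi_{k}\langle f_{1},S(a)v_{k}\rangle.
\]
Thus $C_{\xi,f_{1}}=\sum_{k}\xi_{k}\,S(C_{f_{1},v_{k}})$ belongs to $\otkazero$.
\end{proof}

\end{document}
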